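# All Consistent Ways to Combine Forecasts of Probability Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributional forecasts can be combined by averaging their probabilities, their quantiles or, as Taylor and Meng proposed, the points where their distribution functions cross parallel angled lines. We determine all the alternatives. Call a combining rule consistent if it is continuous, respects stochastic dominance, and gives the same answer when the experts are combined in stages. We prove that every consistent rule averages along a family of descending curves that partition the plane of outcomes and probabilities. This extends the Kolmogorov–Nagumo theorem from numbers to distributions. The consistent rules that preserve the mean and commute with shifts are probability averaging, quantile averaging, and one rule for each log-concave density. Uniform densities give angular combining, which is singled out by one further symmetry. If the rule must also be independent of the unit of measurement, only probability averaging and quantile averaging remain. For forecasts of two or more variables, probability averaging is the only consistent rule that preserves the mean.

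## 1. Introduction

Decisions in public health, energy and economic policy often rest on several forecasts of the same probability distribution. The usual response is to average them, but distributions can be averaged in more than one way. The linear opinion pool averages probabilities (Stone 1961), and it tends to be too dispersed when the experts are calibrated (Hora 2004, Gneiting and Ranjan 2013). Averaging quantiles gives a sharper forecast, which led Lichtendahl et al. (2013) to ask which of the two is better.

Taylor and Meng (2025) showed that there are further options. On a plot of the cumulative distribution functions (CDFs), the two classical methods average vertically and horizontally, and their *angular combining* averages in an intermediate direction. Yu et al. (n.d.) go on to let the direction change across the CDF. These proposals leave a basic question open. Which ways of averaging distributions exist, and is there any reason for them to follow lines drawn across the CDFs?

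In this paper, we answer this question. We impose the analogues of the conditions that Kolmogorov (1930) and Nagumo (1930) imposed on a mean of numbers. Apart from these, the combination may depend on the forecasts in any way. Our main theorem shows that it must nevertheless be obtained by averaging along descending curves, and identifies the systems of curves that can occur.

We then list the rules with the properties that forecasters usually want. Mean preservation and shift equivariance leave vertical combining, horizontal combining, and a family indexed by log-concave densities. Scale equivariance removes that family. Hence the choice between probabilities and quantiles is exhaustive for a forecaster who will not fix a unit of measurement. For vector outcomes, only the linear pool survives.

Section 2 reviews existing methods and states our requirements. Section 3 introduces curvilinear combining. Section 4 gives the classification, and Section 5 concludes.

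## 2. Rules for Combining Distributional Forecasts

### 2.1 Vertical, Horizontal and Angular Combining

Let $\mathcal P$ be the set of CDFs with bounded support, and $\mathcal P[a,b]$ those supported in $[a,b]$. We write $m(F)$ for the mean, $F^{-1}(u)=\inf\{x:F(x)\ge u\}$ for the quantile function, and $\delta_x$ for the point mass at $x$. For forecasts $F_1,\dots,F_k$ and nonnegative weights summing to one, the vertical and horizontal combinations are
$$F_V=\sum_i w_iF_i,\qquad F_H^{-1}=\sum_i w_iF_i^{-1}.$$
A *generalized linear pool* (Gneiting and Ranjan 2013) is defined by $h(F(x))=\sum_i w_ih(F_i(x))$, where we take $h:[0,1]\to\mathbb R$ to be continuous and strictly increasing. Angular combining at angle $\theta$ averages the points $(x,u)$ where the CDFs cross each line $x+u\cot\theta=c$. The angles $0^\circ$ and $90^\circ$ give $F_H$ and $F_V$.

### 2.2 What Is Known About the Alternatives?

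For real numbers, the Kolmogorov–Nagumo theorem says that continuous, symmetric, strictly increasing means that can be computed in stages are arithmetic means on a transformed scale. For distributions, earlier characterizations concern particular methods. McConway (1981) derives the linear pool from commutation with marginalization, and Genest (1992) characterizes quantile averaging. Neyman and Roughgarden (2023) axiomatize quasi-arithmetic pools on finite outcome sets, using a monotonicity condition tied to scoring rules. Thapa et al. (2026) study associative rules whose output is assumed to be a mixture of the inputs. We know of no earlier classification that covers both vertical and horizontal combining.

### 2.3 Requirements for a Combining Rule

Write $F\preceq G$ if $F(x)\ge G(x)$ for all $x$. This is first-order stochastic dominance. The least upper bound $F\vee G$ is the pointwise minimum of the CDFs, and the greatest lower bound $F\wedge G$ is their pointwise maximum.

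A *panel* $\pi=\sum_i w_i[F_i]$ is a finitely supported probability measure on $\mathcal P$. Thus the order of the experts is irrelevant, and identical forecasts share their weights. A *rule* is a map $C$ from panels to $\mathcal P$ with $C([F])=F$. We call it *consistent* if it satisfies Assumption 1.

**Assumption 1.**

(a) *Grouping.* For all panels $\pi,\rho$ and $\lambda\in[0,1]$,
$$C(\lambda\pi+(1-\lambda)\rho)=C(\lambda[C(\pi)]+(1-\lambda)\rho).$$

(b) *Monotonicity.* If $F_i\preceq G_i$ for all $i$, then $C(\sum_i w_i[F_i])\preceq C(\sum_i w_i[G_i])$.

(c) *Continuity.* For fixed $k$ and $[a,b]$, the combination is jointly continuous in the weights and in $F_1,\dots,F_k\in\mathcal P[a,b]$, under weak convergence.

Grouping allows a team of experts to be replaced by its own combination, carrying the team's total weight. Monotonicity says that an upward revision by one expert cannot lower any combined quantile.

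A rule is *mean-preserving* if $m(C(\pi))=\sum_i w_im(F_i)$. It is *shift equivariant* if it commutes with the maps $x\mapsto x+c$, and *scale equivariant* if it commutes with $x\mapsto cx$ for $c>0$.

## 3. Curvilinear Combining of Distributional Forecasts

### 3.1 Averaging Along Tracks

Let $S=\mathbb R\times(0,1)$. A *track* is a subset of $S$ of one of three kinds:

- a horizontal line;
- a vertical segment $\{x\}\times(0,1)$;
- the graph of a continuous, strictly decreasing function on an open interval, leaving every compact subset of $S$ at both ends.

We travel along tracks rightward and downward. A *scale* on a track $\Lambda$ is a continuous real function $s_\Lambda$ on its closure in $\mathbb R\times[0,1]$, strictly increasing in the direction of travel.

A forecast $F$ *crosses* $\Lambda$ at the first point $(x,u)$ of this closure with $F(x)\ge u$. Let $\ell_\Lambda(F)$ be the scale value at that point. For every $(x,u)\in\Lambda$,
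$$F(x)\ge u\iff \ell_\Lambda(F)\le s_\Lambda(x,u).\tag{1}$$
Crossing points of this kind are the Lambda-quantiles of Frittelli et al. (2014).

A *system* is a partition of $S$ into tracks, each with a scale. *Curvilinear combining* averages the crossing points on these scales:
$$\ell_\Lambda(C(\pi))=\sum_i w_i\,\ell_\Lambda(F_i).\tag{2}$$
For an arbitrary system, the averaged points need not form a CDF. We call a system *convex* if $\{(\ell_\Lambda(F),\ell_{\Lambda'}(F)):F\in\mathcal P\}$ is a convex subset of $\mathbb R^2$ for every two tracks $\Lambda,\Lambda'$.

### 3.2 Log-Concave Combining

For a CDF $N$, let $F\oplus N$ be the CDF with quantile function $F^{-1}+N^{-1}$. Suppose $N$ has a log-concave density $f$. Define $C_N$ by
$$C_N(\pi)\oplus N=\sum_i w_i\,(F_i\oplus N).\tag{3}$$
In words, add the quantiles of $N$ to each forecast, average the probabilities, and subtract the quantiles of $N$.

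**Proposition 1.** *Equation (3) defines a rule. It satisfies grouping and monotonicity, and is mean-preserving and shift equivariant.*

The tracks of $C_N$ are the curves $x+N^{-1}(u)=c$, with scale $-u$. Angular combining is the case where $N$ is uniform on $[0,\cot\theta]$.

This construction has a precedent in convex analysis. Written for integrated quantile functions, (3) has the form of the Bregman proximal average of Wang and Bauschke (2022). The uniform case is the proximal average of Bauschke et al. (2008). Our concern is to prove that there are no other possibilities.

## 4. Theoretical Results

The proofs of all results are in Appendix A.

### 4.1 Structure of Consistent Combining

Our main theorem assumes neither mean preservation nor any equivariance.

**Theorem 1.**

(a) *For every consistent rule $C$, there is a convex system such that (2) holds for every panel and every track. The tracks are unique, and each scale is unique up to an increasing affine transformation.*

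(b) *For every convex system, there is exactly one rule such that, for each panel, (2) holds on all but countably many tracks. This rule is consistent.*

Nothing in Assumption 1 refers to curves, or requires the combination at one point to depend on only one point of each forecast. Both features are conclusions. The key step is Lemma A.3, which shows that the functionals that $C$ averages must preserve $\vee$ and $\wedge$. Chambers et al. (2024) characterized Lambda-quantiles by taking this property as an axiom. Here it is derived from Assumption 1.

### 4.2 Mean-Preserving Combining

Lichtendahl et al. (2013) and Taylor and Meng (2025) stress that their methods preserve the mean. With shift equivariance, this makes the classification explicit, and continuity need not be assumed.

**Theorem 2.** *A rule satisfies grouping and monotonicity, and is mean-preserving and shift equivariant, if and only if it is vertical combining, horizontal combining, or $C_N$ for some $N$ with a log-concave density. All these rules are consistent, and $N$ is unique up to translation. The same classification holds for rules defined on all forecasts with finite mean.*

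The tracks of $C_N$ have slope $-f(N^{-1}(u))$ at height $u$. By Lemma A.1, log-concavity of $f$ is equivalent to concavity of $f\circ N^{-1}$. So the angle of averaging may vary with the probability level, but its tangent must be concave in that level.

Taylor and Meng suggest that horizontal averaging may suit the tails, and vertical averaging the center. A Gaussian or logistic $N$ gives tracks with this pattern. The opposite pattern, steeper in both tails than in the center, is incompatible with the requirements of Theorem 2.

### 4.3 Combining Without a Choice of Units

An angle has meaning only after a unit has been chosen for the outcome. The next result shows that every consistent, mean-preserving, shift equivariant compromise between the classical methods has this feature.

**Theorem 3.** *A consistent rule is shift and scale equivariant if and only if it is horizontal combining or a generalized linear pool. Among these rules, only horizontal and vertical combining are mean-preserving.*

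Two examples illustrate the trade-off. A proper mixture of $F_H$ and $F_V$ is monotone, so it must violate grouping. The centered linear pool of Knüppel and Krüger (2022) satisfies grouping, so it must violate monotonicity.

### 4.4 A Characterization of Angular Combining

Suppose $F_i,F_i'\in\mathcal P[a,b]$ and $F_i'=F_i+\beta$ on $[a,b)$ for every $i$, where $\beta>0$. That is, every expert moves the same probability from $b$ to $a$. Call a rule *level equivariant* if the combination then also increases by $\beta$ on $[a,b)$. This is the counterpart of shift equivariance on the probability axis.

**Theorem 4.** *A consistent, mean-preserving rule is shift equivariant and level equivariant if and only if it is angular combining for some $\theta\in[0^\circ,90^\circ]$.*

### 4.5 Dispersion and Scoring Rules

Write $F\le_{cx}G$ if every convex function has expectation under $F$ at most that under $G$. The continuous ranked probability score is
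$$\mathrm{CRPS}(F,y)=2\int_0^1\big[u\,(y-F^{-1}(u))_++(1-u)(F^{-1}(u)-y)_+\big]\,du.$$

**Proposition 2.** *Every monotone, mean-preserving rule satisfies*

(a) $F_H\le_{cx}C(\pi)\le_{cx}F_V$;

(b) $\mathrm{CRPS}(C(\pi),y)\le\sum_i w_i\,\mathrm{CRPS}(F_i,y)$ *for every outcome $y$.*

For angular combining, (b) is Theorem 3 of Taylor and Meng, and (a) also follows from the standard bounds on the proximal average (Bauschke et al. 2008). Proposition 2 shows that neither property depends on the form of the rule. In particular, every $C_N$ has both.

### 4.6 Multivariate Forecasts

For boundedly supported distributions on $\mathbb R^d$, let $\mu\preceq\nu$ mean that $\mu(U)\le\nu(U)$ for every measurable upper set $U$. Rules, grouping, monotonicity and preservation of the mean vector are defined as before.

**Theorem 5.** *For $d\ge2$, the linear pool is the only mean-preserving rule that satisfies grouping and monotonicity.*

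No continuity or equivariance is assumed. Thus neither horizontal nor angular combining has a multivariate extension that keeps these three properties.

## 5. Summary and Concluding Remarks

Averaging along curves is the only consistent way to combine univariate distributional forecasts. Under mean preservation and shift equivariance, the only freedom beyond the two classical methods is the choice of a log-concave density. Level equivariance reduces this to the choice of an angle. Scale equivariance leaves only the classical methods, and a second outcome variable leaves only the linear pool.

These results describe the available methods. They do not say which is most accurate in a given application, and we report no empirical study. They also do not cover weights that depend on the forecasts being combined. A natural next step is to estimate $N$, or equivalently the concave slope function, using a proper scoring rule.

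## Appendix A. Proofs

Convergence means weak convergence with supports in a fixed bounded interval. A set is called open if its intersection with each $\mathcal P[a,b]$ is relatively open. The sets $\{F:F(x)<u\}$ and $\{F:F(x-)>u\}$ are open.

For $q=(x,u)\in\mathbb R\times(0,1]$, put
$$I_q=\{F\in\mathcal P:F(x)\ge u\}.$$
This is a lower set, and both it and its complement are closed under $\vee$ and $\wedge$. We have $I_{(x,u)}\subseteq I_{(x',u')}$ exactly when $x\le x'$ and $u\ge u'$.

Let $\Gamma_F=\{(x,u):F(x-)\le u\le F(x)\}$ be the completed graph of $F$. Comparison with $\bigwedge_iF_i$ and $\bigvee_iF_i$ shows that every monotone rule satisfies
$$\min_iF_i(x)\le C(\pi)(x)\le\max_iF_i(x).\tag{4}$$

### A.1 Proof of Proposition 1

Let $\varphi$ be continuous and strictly increasing on $(0,1)$, and let $N$ be the CDF with quantile function $\varphi$. For $t>0$, put $r_t(v)=N(\varphi(v)+t)$, extended continuously to $[0,1]$. Part (b) below is due to Bobkov (1996), and we include its short proof.

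**Lemma A.1.** (a) *If $G=F\oplus N$, then*
$$G(c+t)\le r_t(G(c)),\tag{5}$$
*with equality if $F$ is a point mass and $0<G(c)<1$.*

(b) *The following are equivalent: (i) every $r_t$ is concave; (ii) $N$ has a positive continuous density $f$ on the interior of its support, and $f\circ\varphi$ is concave; (iii) $N$ has a log-concave density.*

*Proof.* (a) We may assume $G(c)<1$. Take $u\in(G(c),1)$, so that $F^{-1}(u)+\varphi(u)>c$. If $u<u'<G(c+t)$, then $F^{-1}(u')+\varphi(u')\le c+t$. Hence $\varphi(u')<\varphi(u)+t$, and $u'\le r_t(u)$. Since also $u\le r_t(u)$, we get $G(c+t)\le r_t(u)$. Let $u\downarrow G(c)$. For $F=\delta_x$, we have $G(c)=N(c-x)$, which gives equality.

(b) Assume (i). The functions $(r_t(v)-v)/t$ are concave and nonnegative. As $N$ is differentiable almost everywhere, they converge as $t\downarrow0$ on a dense set of $v$. By concavity, they converge throughout $(0,1)$ to a finite concave function $\psi\ge0$. So $N$ has the continuous right derivative $f=\psi(N)$ on the interior of its support, and is continuously differentiable there. Since $\psi$ is not identically zero, it is positive. This gives (ii).

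Under (ii), with $\psi=f\circ\varphi$, the right derivative of $\log f$ is $\psi'_+(N)$. It is nonincreasing, which gives (iii).

Under (iii), $r_t$ is locally absolutely continuous, with nonincreasing derivative $f(\varphi(v)+t)/f(\varphi(v))$. This gives (i). ∎

Now let $N$ have a log-concave density, and put $G=\sum_iw_i(F_i\oplus N)$. This CDF is continuous, and it satisfies (5) by Jensen's inequality.

For $u<u'$, put $c=G^{-1}(u)$ and $c'=G^{-1}(u')$. Then (5) gives $u'\le N(\varphi(u)+c'-c)$, so $\varphi(u')-\varphi(u)\le c'-c$. Hence $G^{-1}-\varphi$ is nondecreasing. It is left-continuous and lies between $\min_iF_i^{-1}$ and $\max_iF_i^{-1}$. It is therefore the quantile function of a forecast, so (3) defines a rule.

The map $F\mapsto F\oplus N$ preserves and reflects $\preceq$, commutes with shifts, and adds the finite constant $m(N)$ to the mean. Therefore $C_N$ inherits the four properties from vertical combining. The argument also applies to forecasts with finite mean. ∎

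### A.2 Proof of Theorem 1(a)

Fix a consistent rule $C$. Call $\ell:\mathcal P\to\mathbb R$ *affine* if $\ell(C(\pi))=\int\ell\,d\pi$ for every panel. The range of an affine function is an interval. We use three elementary facts. The first also holds on $\mathcal P[a,b]$.

**(F1)** *Suppose $\ell$ is affine and takes values on both sides of $t$. Any affine $g$ that is constant on $\{\ell=t\}$ has the form $c\ell+c'$.*

To see this, fix $A$ with $\ell(A)<t$. Subtract a suitable $c\ell+c'$, so that $g$ vanishes at $A$ and on $\{\ell=t\}$. Any $F$ with $\ell(F)>t$ can be combined with $A$ to reach $\{\ell=t\}$, so $g(F)=0$. Repeating the argument from such an $F$ covers $\{\ell<t\}$.

**(F2)** *If affine functions $\ell,g$ each take both signs and $\{\ell\le0\}=\{g\le0\}$, then $g=c\ell$ with $c>0$.*

Indeed, let $\ell(F)=0$ and $\ell(B)>0$. Combining $F$ with any positive weight of $B$ makes $g$ positive. So $g(F)\ge0$, and hence $g(F)=0$. Now apply (F1).

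**(F3)** *A nonconstant affine function is not constant on a nonempty open set.*

Indeed, by continuity, combining a member of the set with a small weight of any other forecast stays in the set.

**Lemma A.2.** *For each $p=(x,u)\in S$, there is a monotone affine function $\ell_p$ with $I_p=\{\ell_p\le0\}$. Moreover, $\ell_p(F)<0$ whenever $F(x-)>u$.*

*Proof.* By grouping and (4), the sets of panels $\mathcal A=\{\pi:C(\pi)\in I_p\}$ and $\mathcal B=\{\pi:C(\pi)\notin I_p\}$ are both convex. Put $A=\delta_{x-1}$ and $B=\delta_{x+1}$. Consider the simplex of panels on a finite set of forecasts containing $A$ and $B$. Within it, $\mathcal B$ is relatively open and contains $[B]$, while $\mathcal A$ contains a relative neighborhood of $[A]$.

Separation gives a nonzero function $\pi\mapsto\int\ell\,d\pi$ that is nonpositive on $\mathcal A$ and nonnegative on $\mathcal B$. It takes both signs, since both sets have interior. It cannot vanish at a point of $\mathcal B$, since a small move toward a negative point would stay in $\mathcal B$. Thus $\mathcal B$ is exactly the set where it is positive.

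This determines $\ell$ up to a positive factor. Normalized by $\ell(B)=1$, the functions for different finite sets agree. They define $\ell_p$ on $\mathcal P$, with
$$C(\pi)\in I_p\iff\int\ell_p\,d\pi\le0.$$
If $F(x-)>u$, then combining $F$ with a small weight of $B$ stays in $I_p$, so $\ell_p(F)<0$.

Suppose $C(\pi)\preceq C(\rho)$ but $\int\ell_p\,d\pi>\int\ell_p\,d\rho$. For small $\varepsilon>0$, choose a panel $\sigma$ on $\{A,B\}$ such that $\ell_p$ has positive integral under $\varepsilon\pi+(1-\varepsilon)\sigma$ and negative integral under $\varepsilon\rho+(1-\varepsilon)\sigma$. The first combination is outside $I_p$ and the second is inside. But grouping and monotonicity place the first below the second, a contradiction. Therefore
$$C(\pi)\preceq C(\rho)\implies\int\ell_p\,d\pi\le\int\ell_p\,d\rho.$$
Taking single forecasts proves monotonicity. Comparing $\pi$ with $[C(\pi)]$ in both directions proves that $\ell_p$ is affine. ∎

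**Lemma A.3.** *For all $p\in S$ and $F,G\in\mathcal P$,*
$$\ell_p(F\vee G)=\max\{\ell_p(F),\ell_p(G)\},\qquad \ell_p(F\wedge G)=\min\{\ell_p(F),\ell_p(G)\}.$$

*Proof.* Choose $a<b$ with $F,G\in\mathcal P[a,b]$ and $p\in R=(a,b)\times(0,1)$. Let $\Sigma$ be the set of monotone affine functions $n:\mathcal P[a,b]\to[0,1]$ with $n(\delta_a)=0$ and $n(\delta_b)=1$. It is convex and compact in the topology of pointwise convergence.

For each $q\in R$, normalizing $\ell_q$ gives $n_q\in\Sigma$ and $t_q\in(0,1)$ such that, on $\mathcal P[a,b]$,
$$X\in I_q\iff n_q(X)\le t_q.$$

*Step 1: $n_p$ is an extreme point of $\Sigma$.* Suppose $n_p=(n'+n'')/2$ with $n',n''\in\Sigma$. If $n_p(X)=n_p(Y)=t_p$, then $X\vee Y\in I_p$, so $n_p(X\vee Y)=t_p$. Since $n'$ and $n''$ are both monotone, this forces $n'(X)=n'(X\vee Y)=n'(Y)$. By (F1) and the normalization, $n'=n_p$.

*Step 2: for any $t,\varepsilon\in(0,1)$, the closed convex hull of $K=\{n_q:q\in R,\ |t_q-t|\le\varepsilon\}$ is $\Sigma$.* We first show that
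$$n(X)\le n(Y)\ \text{ for all }n\in K\quad\implies\quad n(X)\le n(Y)\ \text{ for all }n\in\Sigma.\tag{6}$$
Put
$$X'=C\big(\varepsilon[X]+(1-\varepsilon)(1-t)[\delta_a]+(1-\varepsilon)t[\delta_b]\big),$$
and define $Y'$ likewise. For every $n\in\Sigma$, the value $n(X')=\varepsilon n(X)+(1-\varepsilon)t$ lies within $\varepsilon$ of $t$, as does $n(Y')$.

If $|t_q-t|>\varepsilon$, then $X'$ and $Y'$ are both in $I_q$ or both outside it. Otherwise, $n_q(X')\le n_q(Y')$ by hypothesis. Hence $Y'\in I_q$ implies $X'\in I_q$ for every $q\in R$, which means $X'\preceq Y'$. Applying any $n\in\Sigma$ proves (6). Taking $X=\delta_b$ and $Y=\delta_a$ shows that $K$ is nonempty.

Suppose $n_0\in\Sigma$ lies outside the closed convex hull of $K$. The Hahn–Banach theorem gives a finitely supported signed measure $\sigma$ on $\mathcal P[a,b]$ with $\int n\,d\sigma\le0$ for $n\in K$ and $\int n_0\,d\sigma>0$. Here the separating constant has been absorbed using $n(\delta_b)=1$. Adding a multiple of $[\delta_a]$, we may assume that $\sigma$ has total mass zero. After rescaling, $\sigma=\pi-\rho$ for two panels. Then $X=C(\pi)$ and $Y=C(\rho)$ contradict (6).

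*Step 3.* Milman's theorem states that, if a compact convex subset of a locally convex space is the closed convex hull of $K$, then its extreme points lie in the closure of $K$ (Phelps 2001, Proposition 1.5). So, for every $t\in(0,1)$, we can choose $q$ with $t_q$ arbitrarily close to $t$ and with $n_q$ arbitrarily close to $n_p$ at finitely many given forecasts.

Suppose $\max\{n_p(F),n_p(G)\}<t<n_p(F\vee G)$. Such a $q$ then has $F,G\in I_q$ and $F\vee G\notin I_q$, which is impossible. Likewise, $n_p(F\wedge G)<t<\min\{n_p(F),n_p(G)\}$ would give $F,G\notin I_q$ and $F\wedge G\in I_q$. The reverse inequalities follow from monotonicity. ∎

**Lemma A.4.** *For each $p\in S$, there are a track $\Lambda\ni p$ and a scale on it such that $\ell_\Lambda=\ell_p$.*

*Proof.* Write $\ell=\ell_p$, and let $J$ be the interior of its range. Then $0\in J$.

*Step 1: each set $L_t=\{\ell\le t\}$, $t\in J$, equals $I_{\gamma(t)}$ for a unique $\gamma(t)\in\mathbb R\times(0,1]$.* Choose $\lambda\in(0,1)$ and $H$ with $\lambda t+(1-\lambda)\ell(H)=0$. Then $F\in L_t$ exactly when $C(\lambda[F]+(1-\lambda)[H])\in I_p$. So $L_t$ is closed under limits.

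Take $[a,b]$ large enough that $\delta_a\in L_t$ and $\delta_b\notin L_t$. The set $L_t\cap\mathcal P[a,b]$ is compact and, by Lemma A.3, closed under $\vee$. Its member $M$ with largest mean is therefore its greatest element.

Suppose $0<M(y)<v<M(z)$ for some $y<z<b$. Put $M_1=M\mathbf 1\{M\ge v\}$, and let $M_2\in\mathcal P[a,b]$ equal $\min(M,v)$ on $(-\infty,b)$. Both are strictly above $M$ in $\preceq$, so neither is in $L_t$. Yet $M_1\wedge M_2=M\in L_t$, contradicting Lemma A.3.

Hence $M=u\delta_x+(1-u)\delta_b$ with $x\in[a,b)$ and $u\in(0,1]$. So $L_t$ and $I_{(x,u)}$ agree on $\mathcal P[a,b]$. Distinct points of $[a,b)\times(0,1]$ give distinct subsets of $\mathcal P[a,b]$, so $(x,u)$ does not change when the interval is enlarged.

Write $\gamma(t)=(x(t),u(t))$. The sets $L_t$ increase strictly. So $\gamma$ is injective, $x(t)$ is nondecreasing, and $u(t)$ is nonincreasing. Also, $\gamma(0)=p$.

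*Step 2: either one coordinate of $\gamma$ is constant, or both are strictly monotone.* Suppose $t_1<t_2$, and $\gamma(t_1)$ and $\gamma(t_2)$ share a coordinate. Write $\gamma(t_1)=(x,u)$. There are forecasts $F_j\to F$ with $\ell(F)\le t_1$ and $\ell(F_j)>t_2$, chosen as follows.

- If the first coordinates agree, take $F=\delta_x$ and $F_j=\delta_{x+1/j}$.
- If the second coordinates agree, take $F=u\delta_x+(1-u)\delta_b$ with $b>x(t_2)$. Obtain $F_j$ by replacing $u$ with $u_j<u$, where $u_j\to u$.

Put $\eta=t_2-\ell(F)>0$, and fix any $t\in J$. For small $\lambda>0$, we can choose $H$ so that $Z=C(\lambda[F]+(1-\lambda)[H])$ has $\ell(Z)=t-\lambda\eta/2$. The forecasts $Z_j=C(\lambda[F_j]+(1-\lambda)[H])$ converge to $Z$ and satisfy $\ell(Z_j)>t+\lambda\eta/2$.

For $\tau$ near $t$, we therefore have $Z\in I_{\gamma(\tau)}$ and $Z_j\notin I_{\gamma(\tau)}$. Passing to the limit gives $\gamma(\tau)\in\Gamma_Z$. No point of $\Gamma_Z$ lies strictly to the right of and strictly below another. So one coordinate of $\gamma$ is constant near $t$.

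By injectivity, the two coordinates cannot both be constant near $t$. Since $J$ is connected, the same coordinate is constant throughout $J$. This proves the claim.

It follows that $u(t)$ is either constant at its value at $p$, or strictly decreasing on the open interval $J$. In both cases $u(t)<1$, so $\gamma(J)\subset S$.

*Step 3: $\Lambda=\gamma(J)$ is a track.* Suppose $\gamma$ has distinct one-sided limits $(x^-,u^-)$ and $(x^+,u^+)$ at $t$. Then $\ell=t$ on the nonempty open set
$$\{F:F(x^-)<u^-,\ F(x^+-)>u^+\},$$
contradicting (F3). So $\gamma$ is continuous.

If $\gamma(t)\to(x,u)\in S$ as $t\downarrow\inf J$, then $\ell=\inf J$ on $\{F:F(x-)>u\}$. If this happens as $t\uparrow\sup J$, then $\ell=\sup J$ on $\{F:F(x)<u\}$. Both contradict (F3). Hence $\Lambda$ is a track.

Define $s_\Lambda(\gamma(t))=t$. If $\Lambda$ has an endpoint $(x_0,1)$, then $\ell(\delta_{x_0})=\inf J$ is finite. If it has an endpoint $(x_0,0)$, then $\ell(\delta_{x_0+1})=\sup J$ is finite. So $s_\Lambda$ extends to a scale.

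By (1), $\ell_\Lambda(F)\le t$ if and only if $\ell(F)\le t$, for every $t\in J$. Both values lie in the closure of $J$, so they are equal. ∎

To finish the proof, let $q=\gamma(t)$ lie on the track constructed from $p$. By (F2), $\ell_q$ is a positive multiple of $\ell_p-t$, so $q$ produces the same track. The tracks therefore partition $S$. Equation (2) holds because each $\ell_\Lambda$ is affine, and combining two forecasts shows that the system is convex.

For uniqueness, take any system satisfying (2), and a point $p$ on one of its tracks $\Lambda$. By (1) and (F2), $\ell_\Lambda-s_\Lambda(p)$ is a positive multiple of $\ell_p$. Its sublevel sets recover the track and its scale, as in Step 1 of Lemma A.4. ∎

### A.3 Proof of Theorem 1(b)

Call a track *exceptional* for $F$ if it meets $\Gamma_F$ in more than one point. Such a track is vertical at an atom of $F$, or horizontal at a level where $F$ is flat. So there are only countably many. We use two observations.

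(i) *$F\preceq G$ if and only if $\ell_\Lambda(F)\le\ell_\Lambda(G)$ for all but countably many $\Lambda$.* The forward implication follows from (1). If $F\npreceq G$, right-continuity gives an open rectangle of points $p$ with $G\in I_p$ and $F\notin I_p$. Every track meeting it has $\ell_\Lambda(F)>\ell_\Lambda(G)$. Countably many tracks cannot cover it, since each has area zero.

(ii) *If $F_j\to F$ and $\Lambda$ is not exceptional for $F$, then $\ell_\Lambda(F_j)\to\ell_\Lambda(F)$.* Indeed, for $p\in\Lambda\setminus\Gamma_F$, the forecasts $F_j$ are eventually in $I_p$ if $F$ is, and eventually outside it otherwise. This covers all but at most one point of $\Lambda$, and (1) applies.

Given a panel in $\mathcal P[a,b]$, put $\bar\ell_\Lambda=\sum_iw_i\ell_\Lambda(F_i)$. Let $\Lambda(p)$ be the track through $p$, and define
$$E=\{p\in S:\bar\ell_{\Lambda(p)}\le s_{\Lambda(p)}(p)\}.$$
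Suppose $p\in E$, $q\in S$ and $I_p\subseteq I_q$. Convexity of the system provides one forecast $X$ with $\ell_\Lambda(X)=\bar\ell_\Lambda$ on both $\Lambda(p)$ and $\Lambda(q)$. Then $X\in I_p\subseteq I_q$, so $q\in E$.

Also, $E$ contains all points with $x\ge b$ and none with $x<a$. Hence the right-continuous version of $x\mapsto\sup\{u:(x,u)\in E\}$, with $\sup\emptyset=0$, is a CDF $F\in\mathcal P[a,b]$. Within $S$,
$$\{u<F(x-)\}\subseteq E\subseteq\{u\le F(x)\}.$$
On a track that is not exceptional for $F$, the sets $\{s_\Lambda\ge\bar\ell_\Lambda\}$ and $\{s_\Lambda\ge\ell_\Lambda(F)\}$ therefore differ in at most one point. So $\ell_\Lambda(F)=\bar\ell_\Lambda$. Define $C(\pi)=F$.

Observation (i) gives uniqueness, $C([F])=F$, grouping and monotonicity. For continuity, take convergent sequences of weights and of forecasts in $\mathcal P[a,b]$. By (ii), any subsequential limit of their combinations satisfies (2) for the limiting panel on all but countably many tracks. By (i), it is the combination of that panel. Compactness of $\mathcal P[a,b]$ completes the proof. ∎

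### A.4 Proof of Theorem 2

The listed rules have the four properties, by Proposition 1 and direct inspection of $F_H$ and $F_V$. Conversely, let $C$ have them.

*Step 1: continuity.* Put $W(F,G)=\int|F-G|\,dx=m(F\vee G)-m(F\wedge G)$. This metrizes weak convergence on $\mathcal P[a,b]$.

For panels $\pi=\sum_iw_i[F_i]$ and $\pi'=\sum_iw_i'[F_i']$ in $\mathcal P[a,b]$, let $\omega_i=\min(w_i,w_i')$ and $\varepsilon=1-\sum_i\omega_i$. Both combinations lie between those of the panels
$$\sum_i\omega_i[F_i\wedge F_i']+\varepsilon[\delta_a]\quad\text{and}\quad\sum_i\omega_i[F_i\vee F_i']+\varepsilon[\delta_b].$$
Mean preservation gives
$$W(C(\pi),C(\pi'))\le\sum_i\omega_iW(F_i,F_i')+\varepsilon(b-a).\tag{7}$$
This step uses only monotonicity and mean preservation. In particular, $C$ is consistent.

*Step 2: scales on non-horizontal tracks.* By uniqueness in Theorem 1, shifts carry tracks to tracks and scales to scales. A non-horizontal track has the form $\{(-\varphi(u),u):u\in U\}$. Here $U\subseteq(0,1)$ is an open interval, and $\varphi$ is continuous and either constant or strictly increasing.

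The translates $x+\varphi(u)=c$ are tracks that fill $\mathbb R\times U$. They share a scale $-h(u)$, with $h$ continuous and strictly increasing. A forecast $F$ crosses the track indexed by $c$ at height
$$G_F(c)=\inf U+\operatorname{Leb}\{u\in U:F^{-1}(u)+\varphi(u)\le c\}.$$

Take $v<v'$ in $U$ and a large $L$. Put
$$X=v'\delta_0+(1-v')\delta_L,\qquad Y=v\delta_0+(1-v)\delta_L,\tag{8}$$
and $Z=C(w[X]+(1-w)[Y])$. Then $X\preceq Z\preceq Y$, and their quantile functions agree outside $(v,v']$. By mean preservation and Fubini's theorem,
$$(1-w)L(v'-v)=\int_U(Z^{-1}-X^{-1})\,du=\int_{\mathbb R}(G_X-G_Z)\,dc.$$
The last integrand vanishes outside $[\varphi(v),L+\varphi(v')]$. On $[\varphi(v'),L+\varphi(v))$, we have $G_X=v'$ and $G_Y=v$, so (2) gives $G_Z=h^{-1}(wh(v')+(1-w)h(v))$. The remaining range has length independent of $L$.

Dividing by $L$ and letting $L\to\infty$ gives
$$h(wv'+(1-w)v)=wh(v')+(1-w)h(v).$$
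Thus $h$ is linear up to a constant. In particular, every non-horizontal track has a bounded scale.

*Step 3: one horizontal track forces horizontal combining.* Suppose there is a horizontal track at height $u_0$. For $x<y$, let $X=u_0\delta_x+(1-u_0)\delta_y$, and put
$$Z=C((1-w)[\delta_x]+w[\delta_y]),\qquad Z'=C((1-w)[\delta_x]+w[X]).$$
Every track lies either above $u_0$, or at or below it. By (1), $\ell_\Lambda(X)=\ell_\Lambda(\delta_y)$ in the first case, and $\ell_\Lambda(X)=\ell_\Lambda(\delta_x)$ in the second. Hence $(Z')^{-1}$ equals $Z^{-1}$ on $(u_0,1)$ and equals $x$ on $(0,u_0]$.

Mean preservation for $Z$ and $Z'$ shows that $Z^{-1}$ has average $(1-w)x+wy$ over both $(0,1)$ and $(u_0,1)$. Being nondecreasing, it is constant. So $Z=\delta_{(1-w)x+wy}$.

For every track, it follows that $x\mapsto\ell_\Lambda(\delta_x)$ is linear up to a constant. It is nonconstant by (1), and hence unbounded. By Step 2, all tracks are horizontal. Their scales are then linear in $x$ up to a constant, so $C$ is horizontal combining.

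*Step 4: no horizontal track.* The open intervals $U$ now partition $(0,1)$, so there is only one. By Step 2, equation (2) reads $G_{C(\pi)}=\sum_iw_iG_{F_i}$. If $\varphi$ is constant, this is vertical combining.

Otherwise, $G_F=F\oplus N$ with $N^{-1}=\varphi$, so (3) holds. Apply (5) at $c=0$ to the combination of $\delta_{-\varphi(v)}$ and $\delta_{-\varphi(v')}$. The equality case of Lemma A.1(a) gives
$$wr_t(v)+(1-w)r_t(v')\le r_t(wv+(1-w)v').$$
By Lemma A.1(b), $N$ has a log-concave density. Uniqueness of the tracks determines $\varphi$ up to a constant, and hence $N$ up to translation.

Finally, a rule on forecasts with finite mean restricts to $\mathcal P$, by (4). For fixed weights, (7) holds with $\varepsilon=0$ and needs no boundedness. Since $\mathcal P$ is dense under $W$, the rule is determined by its restriction. ∎

### A.5 Proof of Theorem 3

The listed rules are consistent and equivariant by inspection. Conversely, by uniqueness in Theorem 1, shifts and dilations permute the tracks. The track through $(0,u)$ is invariant under $x\mapsto2x$, so it is horizontal or vertical. By shift equivariance, the same holds for every track. Horizontal and vertical tracks intersect, so all are of one kind.

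If they are vertical, they share a scale $-h(u)$, and (2) is a generalized linear pool. If the rule is also mean-preserving, Step 2 of Section A.4 shows that it is vertical combining.

If they are horizontal, let $s$ be the scale at height $u$, and put $M(x,y)=s^{-1}\big((s(x)+s(y))/2\big)$. This is the $u$-quantile of the equally weighted combination of $\delta_x$ and $\delta_y$. By equivariance, $M(x,y)=x+\kappa(y-x)$ for $x<y$, where $\kappa=M(0,1)\in(0,1)$.

The definition of $M$ gives $M(M(0,\kappa),M(\kappa,1))=\kappa$. This reads $3\kappa^2-2\kappa^3=\kappa$, so $\kappa=1/2$. The continuous function $s$ thus satisfies Jensen's equation, and $C$ is horizontal combining. ∎

### A.6 Proof of Theorem 4

Horizontal and vertical combining are level equivariant by inspection. For an intermediate angle, put $\kappa=\cot\theta$, let $N$ be uniform on $[0,\kappa]$, and write $G_F=F\oplus N$.

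Suppose $F,F'\in\mathcal P[a,b]$ and $F'=F+\beta$ on $[a,b)$. Then $(F')^{-1}(u)$ equals $a$ for $u\le\beta$ and $F^{-1}(u-\beta)$ for $u>\beta$. Also, $F^{-1}(u)=b$ for $u>1-\beta$. Hence
$$G_{F'}(c+\kappa\beta)=G_F(c)+\beta\qquad\text{for }a\le c\le b+\kappa(1-\beta).$$
Now $C_N(\pi)(x)\ge u$ exactly when $\sum_iw_iG_{F_i}(x+\kappa u)\ge u$. For $x\in[a,b)$ and $u\in(0,1-\beta)$, this is equivalent to $C_N(\pi')(x)\ge u+\beta$, where $\pi'=\sum_iw_i[F_i']$. By (4), both $C_N(\pi)(x)$ and $C_N(\pi')(x)-\beta$ lie in $[0,1-\beta]$. So they are equal.

Conversely, by Theorem 2, it suffices to consider a level equivariant $C_N$. Put $\varphi=N^{-1}$. Combine the forecasts (8) with equal weights, taking $v=y-\eta$, $v'=y+\eta$ and $L$ large.

The function $(G_X+G_Y)/2$ first reaches $y$ at $c=\varphi(y+\eta)$. So the combined $y$-quantile is $\varphi(y+\eta)-\varphi(y)$. Level equivariance says that this does not depend on $y\in(\eta,1-\eta)$. Since $\varphi$ is continuously differentiable, letting $\eta\downarrow0$ shows that $\varphi'$ is constant. Hence $N$ is uniform. ∎

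### A.7 Proof of Proposition 2

Fix a forecast $H$. Monotonicity gives $C(\sum_iw_i[F_i\wedge H])\preceq C(\pi)\wedge H$. Taking means, we find that
$$D(F)=m(H)-m(F\wedge H)=\int_0^1(H^{-1}-F^{-1})_+\,du$$
satisfies $D(C(\pi))\le\sum_iw_iD(F_i)$. By mean preservation, the same inequality holds for $\int_0^1(F^{-1}-H^{-1})_+\,du$.

Let $[a,b]$ contain $y$ and all the supports. Taking $H=\alpha\delta_a+(1-\alpha)\delta_y$ in the first functional, and $H=\alpha\delta_y+(1-\alpha)\delta_b$ in the second, gives the inequality for
$$\int_\alpha^1(y-F^{-1})_+\,du\qquad\text{and}\qquad\int_0^\alpha(F^{-1}-y)_+\,du.$$
Integrating their sum over $\alpha\in(0,1)$ proves (b).

For (a), use the first of these integrals. With $\alpha=0$, the expectation of $(y-x)_+$ under $C(\pi)$ is at most that under $F_V$. With $y=b$, we get $\int_\alpha^1C(\pi)^{-1}\ge\int_\alpha^1F_H^{-1}$. For distributions with equal means, these are the two standard criteria for convex order (Shaked and Shanthikumar 2007, Section 3.A). The proof also applies to a rule defined only on $\mathcal P[a,b]$. ∎

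### A.8 Proof of Theorem 5

The linear pool has the stated properties. Let $C$ be any rule that has them.

By Strassen's (1965) theorem, $\mu\preceq\nu$ if and only if there is a coupling that is ordered in every coordinate. In this coupling, coordinates with equal means agree almost surely. Also, the Wasserstein distance with $\ell^1$ cost between $\mu$ and $\nu$ is the $\ell^1$ distance between their means. We use both consequences repeatedly.

Write points as $(x,y)\in\mathbb R^{d-1}\times\mathbb R$.

*Step 1: marginals.* Fix a set of coordinates. Raise all the other coordinates, for every expert, to a common upper bound. This raises the combination without changing the means of the fixed coordinates, so it leaves their joint marginal unchanged.

Thus each marginal of the combination depends only on the corresponding marginals of the experts. In particular, a common $x$-marginal is preserved. The $y$-marginal is given by a monotone, mean-preserving univariate rule $C_Y$.

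*Step 2: a common $x$-marginal.* Suppose the experts share an $x$-marginal with finitely many atoms, of masses $\xi_j>0$, and that $y\in[a,b]$. A forecast is then a tuple of conditional CDFs $(F^j)_j$, and $\preceq$ is the componentwise order.

If every expert has $\delta_a$ in all components other than $j$, then so does the combination, by monotonicity. Its $j$th component defines a monotone, mean-preserving rule $C^j$ on $\mathcal P[a,b]$.

For general tuples, monotonicity shows that the $j$th component of the combination dominates $C^j(\sum_iw_i[F_i^j])$. Preservation of the mean of $y$ forces equality for every $j$. Therefore
$$C_Y\Big(\sum_iw_i\Big[\sum_j\xi_jF_i^j\Big]\Big)=\sum_j\xi_j\,C^j\Big(\sum_iw_i[F_i^j]\Big).\tag{9}$$
By Proposition 2, $C^j(\sum_iw_i[F_i^j])\le_{cx}\sum_iw_iF_i^j$. Hence, whenever the left side of (9) equals $\sum_{i,j}w_i\xi_jF_i^j$, all these inequalities are equalities.

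Given $F_1,\dots,F_k$, take $w_i=\xi_j=1/k$ and $F_i^j=F_{i+j}$, with indices modulo $k$. Every expert has $y$-marginal $\bar F=k^{-1}\sum_iF_i$, so the left side of (9) is $\bar F$. It follows that $C^j(k^{-1}\sum_i[F_i])=\bar F$ for every $j$.

Using (9) again, now with $F_i^j=F_i$, shows that $C_Y$ is the linear pool for equal weights. Repeating forecasts gives rational weights, and (7) gives all weights. Returning to (9), we conclude that $C$ is the linear pool whenever the experts share a finitely supported $x$-marginal.

The choice of the last coordinate was arbitrary. So every one-dimensional marginal is pooled linearly.

*Step 3: nearby forecasts.* Fix a finite product grid with at least two values in each coordinate, and let $\Delta$ be the simplex of distributions on it. By Step 2, $C$ maps panels on $\Delta$ into $\Delta$. We claim that each full-support $\omega\in\Delta$ has a neighborhood on which $C$ is the linear pool.

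Let $\omega^x$ be the $x$-marginal of $\omega$. Form $\nu$ from it by moving a small mass $\eta>0$ from the least point of the $x$-grid to the greatest. Fix a grid value $y$. For $\mu_i$ sufficiently close to $\omega$,
$$\mu_i^+=\mu_i+(\nu-\mu_i^x)\otimes\delta_y$$
is a distribution with $x$-marginal $\nu$ and the same $y$-marginal as $\mu_i$. It dominates $\mu_i$, because $\nu-\mu_i^x$ is nonnegative on every upper set of the $x$-grid.

Put $\pi=\sum_iw_i[\mu_i]$ and $\bar\mu=\sum_iw_i\mu_i$. Monotonicity and Step 2 give $C(\pi)\preceq\sum_iw_i\mu_i^+$, with equal $y$-marginals. So the conditional distributions on each layer $y'$ are ordered.

On layers $y'\ne y$, the right side coincides with $\bar\mu$. Two different choices of $y$ cover all layers, and give $C(\pi)\preceq\bar\mu$. Their means agree, so $C(\pi)=\bar\mu$.

*Step 4: all forecasts.* Fix such an $\omega$, and put $\Phi(\mu)=C(\varepsilon[\mu]+(1-\varepsilon)[\omega])$ for $\mu\in\Delta$. Let $\delta_-$ and $\delta_+$ be the point masses at the least and greatest grid points. Both $\Phi(\mu)$ and $\omega$ lie between $\Phi(\delta_-)$ and $\Phi(\delta_+)$, whose means differ by $O(\varepsilon)$.

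For small $\varepsilon>0$, the set $\Phi(\Delta)$ therefore lies in the neighborhood from Step 3. Grouping gives, for every panel on $\Delta$,
$$\Phi(C(\pi))=C\big(\varepsilon\pi+(1-\varepsilon)[\omega]\big)=C\Big(\sum_iw_i[\Phi(\mu_i)]\Big)=\sum_iw_i\Phi(\mu_i).\tag{10}$$
By Step 3 and (10), $\Phi$ is affine in the ordinary sense near every interior point of $\Delta$. Near $\omega$, it equals $\varepsilon\mu+(1-\varepsilon)\omega$. This formula therefore holds on the whole connected interior.

It also holds on the boundary. Indeed, both $\mu$ and $(1-\eta)\mu+\eta\omega$ lie between $(1-\eta)\mu+\eta\delta_-$ and $(1-\eta)\mu+\eta\delta_+$. So their images under $\Phi$ are within $O(\eta)$ of each other.

Substituting the formula in (10) gives $C(\pi)=\sum_iw_i\mu_i$ on $\Delta$. For general forecasts, round down and up to a fine grid. Monotonicity places $C(\pi)$ between two mixtures, both of which converge to $\sum_iw_i\mu_i$ as the mesh tends to zero. ∎

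## References

Bauschke HH, Goebel R, Lucet Y, Wang X (2008) The proximal average: Basic theory. *SIAM J. Optim.* 19:766–785.

Bobkov S (1996) Extremal properties of half-spaces for log-concave distributions. *Ann. Probab.* 24:35–48.

Chambers CP, Miller A, Wang R, Wu Q (2024) Max- and min-stability under first-order stochastic dominance. arXiv:2403.13138.

Frittelli M, Maggis M, Peri I (2014) Risk measures on P(R) and value at risk with probability/loss function. *Math. Finance* 24:442–463.

Genest C (1992) Vincentization revisited. *Ann. Statist.* 20:1137–1142.

Gneiting T, Ranjan R (2013) Combining predictive distributions. *Electron. J. Statist.* 7:1747–1782.

Hora SC (2004) Probability judgments for continuous quantities: Linear combinations and calibration. *Management Sci.* 50:597–604.

Knüppel M, Krüger F (2022) Forecast uncertainty, disagreement, and the linear pool. *J. Appl. Econometrics* 37:23–41.

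Kolmogorov AN (1930) Sur la notion de la moyenne. *Atti Accad. Naz. Lincei* 12:388–391.

Lichtendahl KC, Grushka-Cockayne Y, Winkler RL (2013) Is it better to average probabilities or quantiles? *Management Sci.* 59:1594–1611.

McConway KJ (1981) Marginalization and linear opinion pools. *J. Amer. Statist. Assoc.* 76:410–414.

Nagumo M (1930) Über eine Klasse der Mittelwerte. *Japan. J. Math.* 7:71–79.

Neyman E, Roughgarden T (2023) From proper scoring rules to max-min optimal forecast aggregation. *Oper. Res.* 71:2175–2195.

Phelps RR (2001) *Lectures on Choquet's Theorem*, 2nd ed. Springer.

Shaked M, Shanthikumar JG (2007) *Stochastic Orders*. Springer.

Stone M (1961) The opinion pool. *Ann. Math. Statist.* 32:1339–1342.

Strassen V (1965) The existence of probability measures with given marginals. *Ann. Math. Statist.* 36:423–439.

Taylor JW, Meng X (2025) Angular combining of forecasts of probability distributions. *Management Sci.*, doi:10.1287/mnsc.2024.05558. arXiv:2305.16735.

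Thapa RB, Darijani A, Beyerer J, Staab S (2026) Compositional boundaries for density fusion. arXiv:2606.05871.

Wang X, Bauschke HH (2022) The Bregman proximal average. arXiv:2108.11440.

Yu K, Taylor JW, Meng X (n.d.) Quantile-adaptive probabilistic forecast combining. Oxford University Research Archive.
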